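\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\MB}{\mathcal B}
\newcommand{\MG}{\mathcal G}
\newcommand{\MR}{\mathcal R}
\newcommand{\Gr}{\mathcal Gr}
\newcommand{\Xb}{\mathbf X}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Bounded relaxations of Markov bases]{Bounded relaxations of Markov bases for arbitrary hierarchical models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markov bases are arbitrarily complicated already for three-way tables with fixed line sums, whose toric ideals come from $3$-uniform hypergraphs. We show that this complexity disappears once the intermediate tables may have entries equal to $-1$. For three-way tables of every size, the $2\times2\times2$ moves then connect every fiber. This settles a problem going back to Bunea and Besag. For an arbitrary hierarchical model, moves of bounded degree suffice for all table sizes, and the basic moves suffice when every factor has many levels. If the margins involve at most $r$ factors and entries larger than $-2^{r+1}$ are allowed, the basic moves always suffice, and exponential growth in $r$ is necessary. Finally, a bounded relaxation works for every symmetric family of toric ideals.
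\end{abstract}
\maketitle

\section*{Introduction}

Diaconis and Sturmfels \cite{DS} showed that a set of moves connects all nonnegative tables with the same margins exactly when the corresponding binomials generate a toric ideal. Such a set is called a Markov basis. For a hierarchical model, the ideal is the toric ideal of a uniform hypergraph whose edges are the cells of the table. This is one of the main reasons to study toric ideals of hypergraphs.

Their generators cannot be described in any simple way. De Loera and Onn \cite{DO1} proved that every integer vector occurs inside an element of every Markov basis for large enough three-way tables with fixed line sums. Here the hypergraph is $3$-uniform. Petrovi\'c, Thoma and Vladoiu \cite{PTV} went further, and encoded the whole Graver basis of an arbitrary toric ideal in the minimal Markov basis of a hypergraph with edges of size at most three. The known general finiteness theorems for hierarchical models let only one factor grow \cite{HS2}, or several factors no two of which interact \cite{HiS}.

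A way around this was proposed before these negative results were known. One keeps only the obvious \emph{basic moves}, which for three-way tables are the alternating $2\times2\times2$ cubes, and lets the walk pass through tables with entries $-1$. Jacobson and Matthews \cite{JM} proved that this connects all Latin squares of a given order. Bunea and Besag \cite{BB} proved that it works for all $2\times n_2\times n_3$ tables. An algebraic criterion was given in \cite{CDDH}. Yoshida and Barnhill \cite{YB} treated further special formats and conjectured that $-1$ is enough for all three-way tables. In the opposite direction, Almendra-Hern\'andez, De Loera and Petrovi\'c \cite{ADP} showed that no fixed lower bound on the entries works for arbitrary lattice bases, and that relaxing only certain sets of cells of a three-way table is not enough. For the related question of connectivity under positivity assumptions, see \cite{DES,KRS}.

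Our first result proves the conjecture.

\smallskip
\noindent\textbf{Theorem 1} [Theorem~\ref{threeway}: Three-way tables].
\textit{Any two nonnegative $n_1\times n_2\times n_3$ tables with the same line sums are connected by $2\times2\times2$ moves through tables whose entries are at least $-1$.}
\smallskip

Let $\Xb$ be the product of all the variables. Theorem 1 says that the toric ideal equals $J:\Xb$, where $J$ is generated by the quartics of the basic moves. So all the generators found by De Loera and Onn fall into $J$ after multiplication by one squarefree monomial. The second and main result shows that this is a property of all hierarchical models.

\smallskip
\noindent\textbf{Theorem 2} [Theorem~\ref{main}: Arbitrary hierarchical models].
\textit{For every $d$ there are constants $D$ and $n_0$ with the following property. Let $I$ be the toric ideal of a hierarchical model on $n_1\times\cdots\times n_d$ tables. Then $I=J:\Xb$ for an ideal $J$ generated by binomials of $I$ of degree at most $D$. If $n_j\ge n_0$ for all $j$, one can take for $J$ the ideal of the basic moves.}
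\smallskip

In contrast with \cite{HS2,HiS}, all factors may grow at once. By \cite{DO1}, the statement is false without the colon. The condition $n_j\geq n_0$ cannot be dropped either, and the third result measures how much can go wrong without it.

\smallskip
\noindent\textbf{Theorem 3} [Theorems~\ref{upper} and~\ref{lower}: The cost of basic moves].
\textit{Suppose that every margin of a hierarchical model involves at most $r$ factors. Then any two nonnegative tables with the same margins are connected by basic moves through tables with entries larger than $-2^{r+1}$. For every positive $r$ divisible by $8$, there is such a model for which entries at most $-2^{r/16-2}$ cannot be avoided.}
\smallskip

The first bound depends neither on the number of factors nor on their numbers of levels. For example, entries down to $-7$ are enough for every model with only pairwise interactions. We also show, in Theorem~\ref{symmetric}, that a bound independent of the size exists for every symmetric family of lattices. This covers the hypergraphs whose fibers consist of block designs.

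All our walks follow the line segment between the two tables. Walks of this kind are familiar in integer programming, where they come from the Steinitz lemma and the error grows with the number of equations; see \cite{EW}. We keep the error bounded by rounding partial sums, a standard device in discrepancy theory. After fixing notation in Section~\ref{sec:prelim}, we combine this device with Ryser's interchange theorem in Section~\ref{sec:threeway}, and with an induction on the factors in Section~\ref{sec:basic}. In Section~\ref{sec:main} we trade a bounded error in every cell for an error of $\pm1$ in a sparse set of cells. That step uses the Beck--Fiala theorem, and is similar in spirit to the use of sparse signed designs in \cite{Ke}. Symmetric families are treated in Section~\ref{sec:sym}.

\section{Revisiting fibers and hierarchical models}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\|\cdot\|$ for the maximum norm. Inequalities, minima and maxima of vectors are taken entrywise.

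Let $L\subset\ZZ^N$ be a lattice and $\MB\subset L$ a set of \emph{moves}. A \emph{$\MB$-walk} is a finite sequence in $\ZZ^N$ whose consecutive differences lie in $\MB\cup-\MB$.

\begin{Definition}
Let $q\in\NN$. The set $\MB$ is a \emph{$q$-Markov basis} of $L$ if any $u,v\in\NN^N$ with $u-v\in L$ are joined by a $\MB$-walk in which all entries are at least $-q$.
\end{Definition}

For $q=0$ this is the usual notion of a Markov basis. Let $K$ be a field, and let $J_\MB\subset K[X_1,\dots,X_N]$ be generated by the binomials $X^{b^+}-X^{b^-}$ with $b\in\MB$. Put $\Xb=X_1\cdots X_N$. The following translation is known; compare \cite{CDDH}.

\begin{Lemma}\label{colon}
Let $L=\Ker_\ZZ(A)$, with toric ideal $I_A$. Then $\MB$ is a $q$-Markov basis of $L$ if and only if $I_A=J_\MB:\Xb^q$.
\end{Lemma}
\begin{proof}
A binomial $X^u-X^v$ lies in $J_\MB$ if and only if $u$ and $v$ are joined by a $\MB$-walk in $\NN^N$; see \cite{DES}. Hence $\MB$ is a $q$-Markov basis if and only if $\Xb^qI_A\subset J_\MB$. The inclusion $J_\MB:\Xb^q\subset I_A$ always holds, since $I_A$ is a prime ideal that contains $J_\MB$ and no monomial.
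\end{proof}

The Graver basis $\Gr(L)$ is finite, and every $g\in L$ is a \emph{conformal} sum of its elements, that is, a sum without cancellation in any coordinate \cite{St}. Every subsum of a conformal sum lies entrywise between $0$ and $g$.

A \emph{hierarchical model} consists of a simplicial complex $\Delta$ on the set $[d]$ of \emph{factors}, and a number $n_j\ge1$ of \emph{levels} for each factor. A \emph{table} is an integer-valued function on the set $[n_1]\times\cdots\times[n_d]$ of \emph{cells}. Its \emph{$F$-margin} is obtained by summing over the factors outside $F$. We denote by $L(\Delta)$ the lattice of tables whose $F$-margins vanish for all $F\in\Delta$, and by $L_\RR(\Delta)$ the space of real tables with this property. The toric ideal of the model is that of $L(\Delta)$. It is the toric ideal of the hypergraph whose vertices are the entries of the margins of the facets, and whose edges are the cells.

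The \emph{order} of $\Delta$ is the largest cardinality of a face. For the sake of inductions we allow the \emph{void} complex, which has no faces and has order $-1$. A \emph{subtable} is a product of sets of levels. The elements of $L(\Delta)$ supported on a subtable form the lattice of the same complex with fewer levels.

\begin{Definition}
A \emph{basic move} is a table of the form
\[
\pm\bigotimes_{j\in S}(e_{a_j}-e_{b_j})\otimes\bigotimes_{j\notin S}e_{a_j},
\]
where $S$ is a minimal nonface of $\Delta$, the $e_a$ are unit vectors, and $a_j\ne b_j$ for $j\in S$.
\end{Definition}

Basic moves lie in $L(\Delta)$ and have entries $0,\pm1$. They generate $L(\Delta)$. This is known (compare \cite{HS1}), and it also follows from Proposition~\ref{shadow} below. For the void complex, the basic moves are the unit vectors and their negatives.

\begin{Example}\label{latin}
Let $\Delta$ be the boundary of a triangle. The margins are the line sums of a three-way table, and the basic moves are the $2\times2\times2$ moves. Let $C$ be the permutation matrix of a $3$-cycle, and let $u$ and $v$ have layers $(I,C,C^2)$ and $(C,I,C^2)$. These tables are Latin squares of order three. They have no subsquare of order two, so every basic move creates a negative entry. However, if $T$ is the matrix of a transposition, then
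\[
(I,\,C,\,C^2),\qquad (T,\,I+C-T,\,C^2),\qquad (C,\,I,\,C^2)
\]
is a walk by basic moves, and its only negative entry is a single $-1$.
\end{Example}

For a table $x$ and a cell $i$, put
\[
\widehat x(i)=\sum_{p\le i}x(p),\qquad F(i)=\{j:i_j<n_j\}.
\]

\begin{Lemma}\label{partial}
The map $x\mapsto\widehat x$ is an automorphism of the group of tables, with the following properties.
\begin{enumerate}
\item The sum of $x$ over a product of intervals is a signed sum of at most $2^d$ values of $\widehat x$.
\item Changing the single value $\widehat x(i)$ changes $x$ only at cells $p$ with $p_j\in\{i_j,i_j+1\}$ for all $j$.
\item We have $x\in L(\Delta)$ if and only if $\widehat x(i)=0$ whenever $F(i)\in\Delta$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The inverse map takes first differences in each factor, which gives (1) and (2). The values $\widehat x(i)$ with $F(i)\subset F$ are the partial sums of the $F$-margin of $x$, which gives (3).
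\end{proof}

\section{Three-way tables}\label{sec:threeway}

We use two classical facts about matrices. An \emph{interchange} is the addition of a matrix $(e_a-e_b)\otimes(e_{a'}-e_{b'})$ with $a\ne b$ and $a'\ne b'$.
\begin{enumerate}
\item[(R1)] If a real matrix $Z$ has integer row and column sums, there is an integer matrix $Y$ with the same row and column sums and $\|Y-Z\|<1$. This follows from total unimodularity; see \cite{Ba}.
\item[(R2)] Any two $0/1$ matrices with the same row and column sums are connected by interchanges through $0/1$ matrices \cite{Ry}.
\end{enumerate}
In Example~\ref{latin}, the first layer moves by interchanges while the sum of the first two layers stays fixed. In general we do this for all the partial sums of the layers.

\begin{Theorem}\label{threeway}
Let $u$ and $v$ be $n_1\times n_2\times n_3$ tables with the same line sums. Then they are joined by a walk by $2\times2\times2$ moves in which every table $x$ satisfies
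\[
\min(u,v)-1\le x\le\max(u,v)+1.
\]
In particular, these moves form a $1$-Markov basis.
\end{Theorem}
\begin{proof}
Put $n=n_3$ and $w(t)=(1-t)u+tv$ for $0\le t\le1$. For $0\le k\le n$, let $Z_k(t)$ be the sum of the first $k$ layers of $w(t)$. This is a real $n_1\times n_2$ matrix whose row and column sums are integers independent of $t$. The matrices $Z_0=0$ and $Z_n$ are themselves integral and independent of $t$.

Consider the sequences $Y_0,\dots,Y_n$ with $Y_0=0$ and $Y_n=Z_n$ such that, for $0<k<n$, the matrix $Y_k$ has the same row and column sums as $Z_k(t)$, and $Y_k-\lfloor Z_k(t)\rfloor$ is a $0/1$ matrix. Such a sequence defines a table with layers $Y_k-Y_{k-1}$, which has the same line sums as $u$. Let $\MR(t)$ be the set of these tables. Then $u\in\MR(0)$ and $v\in\MR(1)$.

All entries of $Y_k-Z_k(t)$ lie in the half-open interval $(-1,1]$. Subtracting two such matrices gives $\|x-w(t)\|<2$ for $x\in\MR(t)$. Since $x$ is integral, it satisfies the required inequalities.

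An interchange in $Y_k$ changes layers $k$ and $k+1$ by opposite interchanges, so it is a $2\times2\times2$ move. Applying (R2) to $Y_k-\lfloor Z_k(t)\rfloor$ for one $k$ at a time, we see that each set $\MR(t)$ is connected by these moves.

Finally, fix $t$. By (R1) we can choose the sequence with $\|Y_k-Z_k(t)\|<1$ for all $k$. The same inequalities hold for all $t'$ close to $t$, and they imply that $Y_k-\lfloor Z_k(t')\rfloor$ is a $0/1$ matrix. Hence $\MR(t)\cap\MR(t')\ne\emptyset$ for all $t'$ close to $t$. The connected component of $\bigcup_s\MR(s)$ containing $\MR(t)$ is therefore a locally constant function of $t\in[0,1]$. So it is constant, and it contains both $u$ and $v$.
\end{proof}

\begin{Remark}\label{encoding}
By \cite{DO2}, every rational polytope $\{y\ge0:Ay=b\}$ can be represented, in polynomial time and with a bijection on integer points, as a polytope of nonnegative $n_1\times n_2\times3$ arrays with fixed line sums. Theorem~\ref{threeway} therefore gives explicit moves of degree four for exploring any fiber of any positively graded toric ideal. The encodings of \cite{PTV} preserve the bases of a toric ideal, and with them their complexity. Here the moves are simple, at the price that the walk leaves the fiber.
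\end{Remark}

\section{Basic moves for arbitrary hierarchical models}\label{sec:basic}

Fact (R1) fails for tables with more than two factors, and rounding the values $\widehat x(i)$ independently gives an error that is exponential in $d$. In the first part of this section we obtain a bound that depends only on the order. In the second part we show that it has the right type of growth.

\subsection{Shadows of paths}

For the induction we have to follow arbitrary paths, and not only segments. A \emph{path} is a continuous piecewise linear map $\gamma\colon[0,1]\to L_\RR(\Delta)$ whose endpoints lie in $L(\Delta)$.

\begin{Definition}
A \emph{$\rho$-shadow} of $\gamma$ is a walk by basic moves $\gamma(0)=x_0,\dots,x_\ell=\gamma(1)$, together with times $0=t_0\le t_1\le\dots\le t_{\ell+1}=1$, such that $\|x_\nu-\gamma(t)\|\le\rho$ whenever $t_\nu\le t\le t_{\nu+1}$.
\end{Definition}

We think of the walk as being at $x_\nu$ during $[t_\nu,t_{\nu+1}]$. Shadows of several paths can be run simultaneously, by performing their steps one at a time in chronological order. We may also insert \emph{pauses} into $\gamma$, that is, time intervals on which it is constant. A shadow of the new path gives a shadow of the old one.

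\begin{Proposition}\label{shadow}
Put $\rho_r=2^{r+1}-\frac12$. If $\Delta$ has order at most $r$, then every path has a $\rho_r$-shadow.
\end{Proposition}
\begin{proof}
If $\Delta$ is void, round each entry to a nearest integer. This gives a $\frac12$-shadow, and $\rho_{-1}=\frac12$. Now let $\Delta$ be nonvoid, so that $r\ge0$, and use induction on $d$. For $d=0$ the lattice is zero. For $d>0$, consider the following complexes on $[d-1]$:
\[
\Delta'=\{F\subset[d-1]:F\in\Delta\},\qquad \Delta''=\{F\subset[d-1]:F\cup\{d\}\in\Delta\}.
\]
Their orders are at most $r$ and $r-1$, respectively, and $L(\Delta')\subset L(\Delta'')$.

Put $n=n_d$. Describe a table by the sums $Y_1,\dots,Y_n$ of its first $1,\dots,n$ layers with respect to the factor $d$. It belongs to $L(\Delta)$ if and only if $Y_n\in L(\Delta')$ and $Y_k\in L(\Delta'')$ for $k<n$. A basic move of $\Delta'$ applied to $Y_n$ changes only the last layer, and is a basic move of $\Delta$.

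Now apply to $Y_k$, with $k<n$, a basic move of $\Delta''$ belonging to a minimal nonface $S$. This changes layers $k$ and $k+1$ by opposite amounts. If $S\in\Delta$, then $S\cup\{d\}$ is a minimal nonface of $\Delta$, and the change is a basic move. If $S\notin\Delta$, then $S$ is a minimal nonface of $\Delta$, and the change is a sum of two basic moves with disjoint supports. We perform them consecutively. In between, each cell has either its old or its new value, so no error bound is affected.

Let $Z_1,\dots,Z_n$ be the partial sums of the layers of $\gamma$. By induction, $Z_n$ has a $\rho_r$-shadow $Y_n$. If $n=1$ we are done. Otherwise, insert a pause into $\gamma$ for each step of $Y_n$, and perform the step in the middle of its pause. Let $\overline Y$ be the path that agrees with $Y_n$ outside the pauses, and moves linearly from the old to the new value of $Y_n$ during each pause. Put $E=\overline Y-Z_n$. Then $E$ is a path in $L_\RR(\Delta')$ that vanishes at both ends, and at all times
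\[
\|Y_n-Z_n\|\le\rho_r,\qquad\|E\|\le\rho_r,\qquad\|Y_n-\overline Y\|\le\tfrac12 .
\]

We divide the error $E$ between the first and the last layer. For $k<n$, choose by induction a $\rho_{r-1}$-shadow $Y_k$ of the path $Z_k+\frac12E$ in $L_\RR(\Delta'')$, and put $E_k=Y_k-Z_k-\frac12E$. Run $Y_1,\dots,Y_n$ simultaneously. The layers of the resulting table differ from those of $\gamma$ by
\[
\begin{array}{ll}
\frac12E+E_1&\text{in layer }1,\\[3pt]
E_k-E_{k-1}&\text{in layer }k,\text{ for }1<k<n,\\[3pt]
\frac12(Y_n-Z_n)+\frac12(Y_n-\overline Y)-E_{n-1}\quad&\text{in layer }n.
\end{array}
\]
Since $2\rho_{r-1}\le\rho_r$ and $\frac12\rho_r+\frac14+\rho_{r-1}=\rho_r$, all of these have norm at most $\rho_r$.
\end{proof}

\begin{Theorem}\label{upper}
Let $\Delta$ have order at most $r$, and put $q=2^{r+1}-1$. Any two tables $u,v$ with $u-v\in L(\Delta)$ are joined by a walk by basic moves in which every table $x$ satisfies
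\[
\min(u,v)-q\le x\le\max(u,v)+q.
\]
In particular, the basic moves form a $q$-Markov basis.
\end{Theorem}
\begin{proof}
Add $u$ to a $\rho_r$-shadow of $\gamma(t)=t(v-u)$, and use that $\lfloor\rho_r\rfloor=q$.
\end{proof}

\subsection{Models that need large negative entries}

Consider binary factors, with levels now written as $0$ and $1$. There is one special factor, and the others are divided into $m\ge1$ blocks $B_1,\dots,B_m$ of size $2k$. Let $\Delta_{m,k}$ be the complex whose minimal nonfaces are obtained from the set of all factors by deleting one factor from each block. Its order is $2km$, since the union of the blocks is a face.

Write a cell as $(z_0,z)$, where $z_0$ is the level of the special factor. To a function $f$ on $\{0,1\}^{2km}$ we associate the table
\[
\widetilde f(z_0,z)=(-1)^{z_0+\sum_iz_i}f(z).
\]
The basic moves are the tables $\widetilde f$ for which $f$ is, up to sign, a product of $m$ terms $z_i$ or $1-z_i$, one from each block. Put
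\[
g=\prod_{j=1}^m\Big(\sum_{i\in B_j}z_i-k\Big),\qquad u=\widetilde g^{\,-},\qquad v=\widetilde g^{\,+}.
\]
Then $v-u=\widetilde g\in L(\Delta_{m,k})$. Suppose that a walk by basic moves joins $u$ to $v$, with all entries at least $-q$. Its tables have the form $u+\widetilde f$, where $f$ is an integer polynomial of degree at most one in each block. Where $g(z)=0$, the table has both entries $f(z)$ and $-f(z)$. Hence
\begin{equation}\label{tube}
|f(z)|\le q\quad\text{whenever }g(z)=0.
\end{equation}
Let $a_\mu$ be the coefficients in $f$ of the $(2k)^m$ monomials $\mu$ that contain one variable from each block. They start at $0$ and end at $1$, and each move changes just one of them, by $\pm1$. Therefore some $f$ along the walk satisfies
\begin{equation}\label{half}
\text{the average of the integers }a_\mu\text{ is }\tfrac12 .
\end{equation}

\begin{Example}\label{seven}
Take $m=1$ and $k=3$. The six integers $a_\mu$ in \eqref{half} have sum $3$. Hence the three largest have sum at least $3$, and the other three have sum at most $0$. So the values of $f$ at two zeros of $g$ differ by at least $3$, and \eqref{tube} gives $q\ge2$. For this model on seven binary factors, the basic moves do not form a $1$-Markov basis.
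\end{Example}

\begin{Theorem}\label{lower}
The complex $\Delta_{m,4}$ has order $r=8m$. If the basic moves of its binary model form a $q$-Markov basis, then $q\ge2^{r/16-2}$.
\end{Theorem}
\begin{proof}
Let $\mathbb E$ denote the average over a cube, and use the inner product $\mathbb E[ff']$. On the space of affine functions of $z_1,\dots,z_8$, consider the quadratic form $h\mapsto\mathbb E[h^2\,\mathbf 1_{\lambda\ne0}]$, where $\lambda=z_1+\dots+z_8-4$. By symmetry its eigenspaces are the span of $\lambda$, the constants, and the span of the differences $z_i-z_j$. The eigenvalues are
\[
1,\qquad 1-\binom84 2^{-8}=\frac{186}{256},\qquad 1-4\binom63 2^{-8}=\frac{176}{256}.
\]
The last two are less than $\frac34$. The $m$-th tensor power of this form is $h\mapsto\mathbb E[h^2\,\mathbf 1_{g\ne0}]$, on the polynomials of degree at most one in each block. Therefore $\mathbb E[h^2\,\mathbf 1_{g=0}]\ge\frac14\mathbb E[h^2]$ whenever such an $h$ is orthogonal to $g$.

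Take $f$ satisfying \eqref{tube} and \eqref{half}, and write $f=tg+h$ with $t\in\RR$ and $h$ orthogonal to $g$. In the orthonormal basis of squarefree products of the functions $2z_i-1$, the coefficients of $h$ in degree $m$ are $2^{-m}(a_\mu-t)$. By \eqref{half}, the sum $\sum_\mu(a_\mu-t)^2$ is smallest at $t=\frac12$, where it is at least $8^m/4$. Consequently
\[
q^2\ge\mathbb E[h^2\,\mathbf 1_{g=0}]\ge\tfrac14\,\mathbb E[h^2]\ge\tfrac14\cdot4^{-m}\cdot\tfrac14\,8^m=2^{m-4}.\qedhere
\]
\end{proof}

\section{Entries equal to $-1$ suffice for all hierarchical models}\label{sec:main}

We now reduce the error to one. The room for doing so comes from the factors with many levels. The other factors will be absorbed into the coefficients.

Fix $d$ and $s\ge1$, and put $\varepsilon=2^{-d-1}$. Let $V\subset[d]$ be a nonempty set such that $n_j\le s$ for all $j\notin V$. We regard a table as an array indexed by the \emph{positions} $\prod_{j\in V}[n_j]$, whose values are tables on the factors outside $V$. A \emph{line} is a set of positions obtained by varying one factor in $V$. Put
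\[
\Delta_0=\{F\subset[d]\setminus V:F\cup V\in\Delta\},\qquad L_0=L(\Delta_0).
\]
Every element of $L(\Delta)$ has all its values in $L_0$. In the other direction,
\begin{equation}\label{lines}
\text{an $L_0$-valued array with all line sums zero belongs to $L(\Delta)$.}
\end{equation}
Indeed, let $F\in\Delta$. If $V\not\subset F$, the $F$-margin vanishes because the line sums do. If $V\subset F$, it vanishes because $F\setminus V\in\Delta_0$.

Only finitely many lattices $L_0$ occur for given $d$ and $s$, and each is generated by its basic moves. So there is a constant $\kappa=\kappa(d,s)\geq 1$ such that $\sum_{h\in\Gr(L_0)}\|h\|\le\kappa$, and every $b\in L_0$ is a sum of at most $\kappa\|b\|$ basic moves of $\Delta_0$.

\begin{Definition}
Let $g$ be an $L_0$-valued array. An $L_0$-valued array on the same positions is \emph{$g$-tame} if it can be written as $a+y$, where $a$ lies entrywise between $0$ and $g$, $\|y\|\le1$, and $y$ is nonzero on at most a fraction $\varepsilon$ of the positions of each line.
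\end{Definition}

If $u,v\ge0$ and $x$ is $(v-u)$-tame, then $u+x\ge-1$, and negative entries occur only where $y$ is nonzero. The next example shows how the sparse part $y$ will be built.

\begin{Example}
Let $|V|=2$ and $L_0=\ZZ$. We look for a sparse $0,\pm1$ matrix with the same row and column sums as a matrix $z$ whose partial sums are small. First place single entries $\pm1$ to obtain the correct total. A vertical domino with entries $1,-1$ in rows $i,i+1$ changes the sum of the first $i$ rows, and no other sum of initial rows or initial columns. So a few such dominoes for each $i$ correct the row sums, and horizontal dominoes correct the column sums. Each vertical domino may be put in any column, and each horizontal one in any row. We can therefore keep the pieces disjoint by placing them along a few broken diagonals.
\end{Example}

We use the Beck--Fiala theorem \cite{BF} in the following form. Suppose that each element of a finite set belongs to at most $\Lambda$ members of a family of subsets, and let $0\le t\le1$. Then there is a subset $U$ such that $\big||U\cap S|-t|S|\big|\le\Lambda$ for every member $S$ of the family.

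\begin{Lemma}\label{box}
There is an integer $B=B(d,s)>s$ with the following property. Let $g$ and $x$ be $L_0$-valued arrays on $Q=\prod_{j\in V}[m_j]$, where $B\le m_j\le2B$. Suppose that their partial sums over the positions satisfy $\|\widehat x-t\widehat g\|\le2^d$ for some $t\in[0,1]$. Then some $g$-tame array on $Q$ has the same line sums as $x$.
\end{Lemma}
\begin{proof}
Implied constants depend only on $d$ and $s$. The construction has three steps.

{\bf Step 1.} We choose $a$. At each position $p$, write $g(p)$ as a conformal sum of elements of $\Gr(L_0)$, and regard all these summands as distinct objects. A \emph{dyadic box} is a product of intervals $(c2^e,(c+1)2^e]$ with $c,e\in\NN$ and $2^e\le2B$. Put $\Lambda=(2+\log_2B)^d$. Each position lies in at most $\Lambda$ dyadic boxes. Each set $\{p:p\le i\}$ with $i\in Q$ is a disjoint union of at most $\Lambda$ of them.

For every $h\in\Gr(L_0)$ and every dyadic box, form the set of summands equal to $h$ whose position lies in that box. Apply the Beck--Fiala theorem to this family, and let $a(p)$ be the sum of the selected summands at $p$. Then $a$ lies between $0$ and $g$, and $\|\widehat a-t\widehat g\|\le\kappa\Lambda^2$. So the $L_0$-valued array $z=x-a$ satisfies
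\[
\|\widehat z\|\le M:=2^d+\kappa\Lambda^2 .
\]

{\bf Step 2.} We write down an array $y$ with the same line sums as $z$. For $i\in Q$ put $F(i)=\{j\in V:i_j<m_j\}$. By Lemma~\ref{partial}(3), we need $\widehat y(i)=\widehat z(i)$ whenever $F(i)\ne V$. For such an $i$, with $F=F(i)$, a \emph{piece with index $i$} is an array
\[
b\otimes\bigotimes_{j\in F}(e_{i_j}-e_{i_j+1})\otimes\bigotimes_{j\in V\setminus F}e_{p_j},
\]
where $b$ is a basic move of $\Delta_0$ and the levels $p_j\in[m_j]$ are arbitrary. Its partial sum at $i'$ equals $b$ if $i'_j=i_j$ for $j\in F$ and $i'_j\ge p_j$ for $j\in V\setminus F$. Otherwise it is zero. In particular, the partial sum at $i$ is $b$. If the partial sum at some $i'\ne i$ is nonzero, then $F\subsetneq F(i')$, and $i$ is determined by $i'$ and $F$.

Treat the indices $i$ in order of increasing $|F(i)|$. Subtract from $\widehat z(i)$ the partial sums at $i$ of the pieces chosen so far. Write the result as a shortest sum of basic moves $b$, and choose one piece with index $i$ for each summand. Later pieces do not change the partial sum at $i$. So the sum $y$ of all the pieces has the same line sums as $z$.

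Define $N_{-1}=0$ and $N_f=\lceil\kappa(M+2^dN_{f-1})\rceil$. By induction on $f$, an index with $|F(i)|=f$ receives at most $N_f$ pieces, however the levels $p_j$ are chosen. Hence every index receives at most $N:=N_d=O(\log^{2d}B)$ pieces.

{\bf Step 3.} We specify the levels $p_j$. Number the pieces with a given index $i$ by $1,2,\dots$. The \emph{type} of a piece consists of this number, the set $F(i)$, and the parities of the $i_j$ with $j\in F(i)$. There are at most $T=4^dN$ possible types. Label them in advance by distinct integers $\tau$ with $0\le\tau<T$. Take $B>s$ so large that
\[
2(d+1)T\le\varepsilon B .
\]
When a piece of type $\tau$ is created, choose its levels $p_j$ so that
\[
\sum_{j\in F}i_j+\sum_{j\in V\setminus F}p_j\equiv(d+1)\tau\pmod B.
\]
This is possible because $F\ne V$ and all $m_j\ge B$.

Every position in the support of this piece has coordinate sum congruent to one of $(d+1)\tau,\dots,(d+1)\tau+d$. Hence pieces of different types have disjoint supports. Two pieces of the same type have indices that differ by at least two in some factor of $F$, so they are disjoint as well. Thus $\|y\|\le1$. Finally, the coordinate sums on the support of $y$ lie in $(d+1)T$ residue classes modulo $B$. A line has between $B$ and $2B$ positions, and at most $2(d+1)T\le\varepsilon B$ of them lie in these classes. So $a+y$ is $g$-tame.
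\end{proof}

\begin{Proposition}\label{tamewalk}
Suppose that $n_j\ge B=B(d,s)$ for $j\in V$, and $n_j\le s$ for $j\notin V$. For every $g\in L(\Delta)$ there is a sequence of $g$-tame elements of $L(\Delta)$ from $0$ to $g$, in which each consecutive difference is supported on a subtable with at most $4B$ levels of each factor.
\end{Proposition}
\begin{proof}
Let $t$ run from $0$ to $1$, and round the partial sums $t\widehat g(i)$, taken over all $d$ factors, to nearest integers, updating one value at a time. This gives tables $0=x_0,\dots,x_\ell=g$ and times $t_\nu$ with $\|\widehat x_\nu-t_\nu\widehat g\|\le\frac12$. By Lemma~\ref{partial}, each $x_\nu$ lies in $L(\Delta)$, and $x_\nu-x_{\nu-1}$ involves at most two levels of each factor. Moreover, the sum of $x_\nu-t_\nu g$ over any product of intervals has absolute value at most $2^d$.

Divide the levels of each factor in $V$ into intervals of lengths between $B$ and $2B$. This divides the positions into boxes. Lemma~\ref{box} applies to the restrictions of $g$ and $x_\nu$ to each box $Q$.

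We construct arrays $x'_\nu$ whose restriction to every box $Q$ is $g|_Q$-tame and has the same line sums as $x_\nu|_Q$. Start with $x'_0=0$. To obtain $x'_\nu$, change $x'_{\nu-1}$ only on the boxes where $x_\nu$ differs from $x_{\nu-1}$. On such a box take $g|_Q$ if $x_\nu|_Q=g|_Q$, and otherwise use Lemma~\ref{box}.

Each $x'_\nu$ is $g$-tame, and it lies in $L(\Delta)$ by \eqref{lines} applied to $x'_\nu-x_\nu$. A box that is ever changed receives $g|_Q$ at its last change, and on the other boxes $g$ is zero. So $x'_\ell=g$. The boxes changed in one step involve at most two intervals of each factor in $V$, and the other factors have at most $s<B$ levels.
\end{proof}

\begin{Theorem}\label{main}
For every $d$ there are integers $n_0$ and $n_*$ such that the following hold for every hierarchical model with $d$ factors.
\begin{enumerate}
\item The elements of $\Gr(L(\Delta))$ that are supported on subtables with at most $n_*$ levels of each factor form a $1$-Markov basis.
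\item If $n_j\ge n_0$ for all $j$, the basic moves form a $1$-Markov basis.
\end{enumerate}
\end{Theorem}
\begin{proof}
We may assume that $\Delta$ is neither void nor the full simplex. Let $u,v\ge0$, with $g=v-u\in L(\Delta)$.

(1) Put $s_0=1$, $s_{k+1}=B(d,s_k)$ and $n_*=4s_{d+1}$. One of the $d+1$ intervals $(s_k,s_{k+1}]$, with $0\le k\le d$, contains none of $n_1,\dots,n_d$. Fix such a $k$, and put $s=s_k$ and $V=\{j:n_j>s\}$.

If $V\ne\emptyset$, add $u$ to the sequence of Proposition~\ref{tamewalk}. If $V=\emptyset$, take the sequence $u,v$. In both cases all entries are at least $-1$, and each consecutive difference is supported on a subtable with at most $n_*$ levels of each factor. Write each difference as a conformal sum of Graver elements. These are supported on the same subtable. Adding them one at a time keeps every entry between its old and its new value, and so at least $-1$.

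(2) Take $V=[d]$ and $s=1$, so that positions are cells. Put $B=B(d,1)$ and $q=2^d$, and choose
\[
n_0>2d\big(4B+q(4B)^d\big).
\]
Add $u$ to the sequence of Proposition~\ref{tamewalk}, and let $x,x'$ be two consecutive tables. Their entries are at least $-1$, and they agree outside a subtable $\Omega$ with at most $4B$ levels of each factor. At most a fraction $\varepsilon$ of the entries of $x$ on any line are negative. It is enough to join $x$ to $x'$.

We first raise every cell of $\Omega$ by $q$, borrowing from cells outside $\Omega$. Fix a minimal nonface $S$. To raise $c\in\Omega$ by one, choose levels $c'_j$ for $j\in S$, and add the basic move
\[
\bigotimes_{j\in S}(e_{c_j}-e_{c'_j})\otimes\bigotimes_{j\notin S}e_{c_j}.
\]
We impose two conditions. First, no $c'_j$ is a level of $\Omega$, or a level of the factor $j$ chosen for an earlier move of this kind. Second, $x$ is nonnegative on all cells of the move other than $c$.

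Choose the $c'_j$ independently and uniformly at random. There are at most $q(4B)^d$ moves in all, so the first condition fails with probability less than $\frac12$. For a nonempty $S'\subset S$, consider the cell obtained from $c$ by substituting $c'_j$ for $c_j$ for all $j\in S'$. Once all but one of these levels are fixed, this cell is uniformly distributed on a line. So $x$ is negative there with probability at most $\varepsilon$. Since $2^d\varepsilon=\frac12$, some choice satisfies both conditions.

By the first condition, each move meets $\Omega$ only in its cell $c$, and the moves are pairwise disjoint outside $\Omega$. By the second, all entries remain at least $-1$. After these moves the table equals $x+q$ on $\Omega$. The order of $\Delta$ is at most $d-1$. So Theorem~\ref{upper}, applied within $\Omega$, turns $x+q$ into $x'+q$ by basic moves, with entries at least $\min(x,x')\ge-1$. Undoing the borrowing moves now leads to $x'$, again with all entries at least $-1$.
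\end{proof}

Up to renaming levels, the moves in (1) belong to finitely many Graver bases, so their degrees are bounded in terms of $d$. Together with Lemma~\ref{colon}, this proves Theorem 2 of the Introduction.

\section{Symmetric families of hypergraphs}\label{sec:sym}

The existence of a bound independent of the size does not require a product structure. Fix $k\geq1$. A strictly increasing map $\pi\colon[m]\to[n]$ acts on the cells in $[m]^k$ coordinatewise, and so induces a linear map $\ZZ^{[m]^k}\to\ZZ^{[n]^k}$. We call $\pi g$ a \emph{placement} of $g$. A sequence of lattices $L_n\subset\ZZ^{[n]^k}$, $n\geq1$, is a \emph{symmetric family} if $\pi L_m\subset L_n$ for all such $\pi$.

Such a family is a submodule of the finitely generated $\mathrm{OI}$-module $n\mapsto\ZZ^{[n]^k}$. Finitely generated $\mathrm{OI}$-modules over $\ZZ$ are Noetherian \cite[Section 7.1]{SS}. Hence there is a finite set $\MG$ of elements $g\in L_{m(g)}$ whose placements generate every $L_n$. For kernels of matrices, it follows that the toric ideals are obtained from these placements by saturation with respect to $\Xb$. For permutation invariant chains this was shown by Hillar and Mart\'in del Campo \cite{HM}. We prove that one power of $\Xb$ is enough for all $n$.

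\begin{Theorem}\label{symmetric}
Let $(L_n)$ be a symmetric family, and let $\MG$ be any finite set whose placements generate every $L_n$. Then, for all $n$, these placements form a $q$-Markov basis of $L_n$, where
\[
q=\sum_{g\in\MG}4^{m(g)}\|g\|_1 .
\]
\end{Theorem}
\begin{proof}
We replace the placements by generators that overlap only boundedly often. Fix $g\in\MG$ and put $m=m(g)$. The increasing maps $[m]\to[n]$ are $\pi_a(j)=j+a_j$, where $0\le a_1\le\dots\le a_m\le n-m$. A \emph{cluster} of $a$ is a nonempty set of the form $\{j:a_j=h\}$ with $h\ge1$. For a set $T$ of clusters, let $a^T$ be obtained by lowering $a$ by one on every cluster in $T$. It is again nonnegative and weakly increasing. Put
\[
D_{g,a}=\sum_T(-1)^{|T|}\,\pi_{a^T}g .
\]
By induction on $a_1+\dots+a_m$, each $\pi_ag$ is an integer combination of the $D_{g,a'}$. So the $D_{g,a}$ generate $L_n$.

Consider a cell $c\in[m]^k$. If some cluster of $a$ contains no coordinate of $c$, then the terms coming from $c$ cancel in pairs in $D_{g,a}$. Otherwise $a$ is determined by $c$, the cell $\pi_{a^T}(c)$, the set of clusters, and $T$. There are at most $2^m$ possible sets of clusters, and at most $2^m$ choices of $T$ for each. Therefore
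\[
\sum_a|D_{g,a}(c')|\le4^m\|g\|_1\qquad\text{for every }c'\in[n]^k .
\]

Now let $u,v\geq0$ and $v-u=\sum\lambda_{g,a}D_{g,a}$, with integers $\lambda_{g,a}$. As $t$ runs from $0$ to $1$, round the numbers $t\lambda_{g,a}$ to nearest integers, updating one at a time. This gives a walk from $u$ to $v$ with steps $\pm D_{g,a}$, which stays within distance $q/2$ of the segment. Each step is a signed sum of at most $2^{m(g)}$ placements of $g$. Performing them one at a time adds an error of at most $2^{m(g)}\|g\|_1\le q/2$.
\end{proof}

\begin{Example}
Fix $t<k$. Consider the hypergraph whose vertices are the $t$-subsets of $[n]$, with one edge for each $k$-subset, consisting of the $t$-subsets it contains. The $t$-$(n,k,\lambda)$ designs, with repeated blocks allowed, form one of its fibers. Writing $k$-subsets as increasing tuples, we obtain a symmetric family of lattices. By \cite{GJ}, it is generated by the signed sets of blocks
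\[
(a_0-b_0)(a_1-b_1)\cdots(a_t-b_t)\,c_1\cdots c_{k-t-1},
\]
where the $k+t+1$ points are distinct and each monomial stands for a block. By Theorem~\ref{symmetric}, these moves connect any two $t$-$(n,k,\lambda)$ designs through signed designs whose multiplicities are bounded below in terms of $t$ and $k$ alone.
\end{Example}

\begin{Remark}
Our results concern connectivity. They give irreducible Markov chains without computing a Markov basis. They do not bound the mixing time, or the proportion of time spent at nonnegative tables. In view of Remark~\ref{encoding}, one should not expect efficient sampling from all fibers. We also do not know whether the basic moves form a $1$-Markov basis for every model of order two, or what the exact exponential rate in Theorem 3 is.
\end{Remark}

\end{document}
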